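\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\arabic{enumi})}}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\TT}{\mathbf T}
\newcommand{\Hup}{\mathbf C^+}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\iu}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal H\"older regularity for free convolutions of arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

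\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on the real line and on the nonnegative half-line, neither of them a point mass. We prove that the $\eta$-transform of $\mu\boxtimes\nu$ and both subordination functions are spherically continuous on the whole closed half-plane and uniformly $1/3$-H\"older continuous in $\log z$. Outside an explicit finite set, the cube of the density is locally Lipschitz, with a sharp scale-invariant bound. We deduce a necessary and sufficient condition for $x$ times the density to be bounded, and we show that every $T$-transform is locally $1/3$-H\"older continuous. The exponent $1/3$ is optimal. The method also covers free additive convolution and free multiplicative convolution on the circle, where it answers a question of Belinschi, Bercovici and Ho.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

The free convolutions $\mu\boxplus\nu$ and $\mu\boxtimes\nu$ are the laws of $X+Y$ and of $\sqrt Y X\sqrt Y$, where $X$ and $Y$ are freely independent with laws $\mu$ and $\nu$, and $Y\ge0$ in the second case. Arizmendi, Hasebe and Kitagawa \cite{AHK} constructed subordination functions and an $S$-transform for $\mu\boxtimes\nu$ with $\mu$ arbitrary. They deduced that this convolution has no singular continuous part if neither factor is a point mass, as Belinschi \cite{Bel08} had shown for $\boxplus$ and Ji \cite{Ji} for two positive factors.

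These general theorems give no modulus of continuity. Quantitative results have been obtained for special factors. Biane \cite{Bia} showed that convolution with a semicircle law produces cusps no worse than a cube root. Bercovici, Wang and Zhong \cite{BWZ} extended this to additive and multiplicative convolutions with a freely infinitely divisible law, and to convolution powers. For measures with Jacobi-type densities, the edges and cusps of $\mu\boxplus\nu$ were determined by Bao, Erd\H{o}s and Schnelli \cite{BES20} and by Moreillon \cite{Mor}.

We show that the cube root bound holds for every pair of measures that are not point masses. No assumption is made on supports, moments, densities or divisibility.

\subsection{Notation and transforms}

We write $\Prob(E)$ for the probability measures on $E$, $\CC^\pm$ for the open half-planes, $\DD$ for the unit disk and $\TT$ for its boundary. A measure is \emph{nondegenerate} if it is not a point mass. Put
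\[
\jb w=(1+|w|^2)^{1/2},\qquad \chi(w,w')=\frac{|w-w'|}{\jb w\jb{w'}},
\]
so that $\chi$ is the chordal metric of the Riemann sphere. We use the transforms
\[
G_\mu(z)=\int\frac{d\mu(x)}{z-x},\quad F_\mu=\frac1{G_\mu},\quad
g_\mu(z)=\int\frac{d\mu(x)}{1-zx},\quad \eta_\mu=1-\frac1{g_\mu},\quad
h_\mu(z)=\frac{\eta_\mu(z)}z .
\]
Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the measures being convolved.

\subsection{Subordination functions}

Let $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$ be nondegenerate. By \cite[Theorem 1.3]{AHK} there are analytic functions $\omega_1,\omega_2$ on $\Hup$, with nontangential limit $0$ at $0$, such that $\omega_1(z)\in\Hup$, $\omega_2(z)/z\in\Hup$ and
\begin{equation}\label{eq:sub}
\eta_{\mu\boxtimes\nu}(z)=\eta_\mu(\omega_1(z))=\eta_\nu(\omega_2(z))
=\frac{\omega_1(z)\omega_2(z)}z .
\end{equation}

\begin{theorem}\label{thm:sub}
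Let $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$ be nondegenerate. Each $f\in\{\eta_{\mu\boxtimes\nu},\omega_1,\omega_2\}$ extends to a continuous map from $\Hup\cup\RR\cup\{\infty\}$ to $\CC\cup\{\infty\}$, and
\[
\chi(f(z),f(z'))\lesssim|\log z-\log z'|^{1/3},\qquad z,z'\in(\Hup\cup\RR)\setminus\{0\},
\]
where arguments are taken in $[0,\pi]$.
\end{theorem}

The continuity of $\omega_1,\omega_2$ on $\RR\setminus\{0\}$ is \cite[Theorem 1.9(1)]{AHK}. Their continuity at $0$ and $\infty$, and the continuity of $\eta_{\mu\boxtimes\nu}$, were obtained in \cite[Theorem A.5]{AHK} under hypotheses on the unrestricted limits of $\eta_\mu,\eta_\nu$ at $0$ and $\infty$. Theorem \ref{thm:sub} removes those hypotheses and supplies the optimal modulus.

\subsection{Regularity of the density}

Call a pair $(b,c)$ of nonzero reals \emph{critical} if $\mu(\{b\})+\nu(\{c\})\ge1$. Nondegenerate measures have only finitely many critical pairs. Set
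\[
\Sigma=\{bc:(b,c)\text{ is critical}\},\qquad r(x)=\operatorname{dist}(x,\Sigma\cup\{0\}).
\]
A critical pair is \emph{exceptional} if both measures are two-point measures, say $\supp\mu=\{b,b'\}$ and $\supp\nu=\{c,c'\}$, and $b'c'=bc$.

\begin{theorem}\label{thm:density}
Let $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$ be nondegenerate. On $\RR\setminus(\Sigma\cup\{0\})$ the measure $\mu\boxtimes\nu$ has a continuous density $p$, and the following hold.
\begin{enumerate}
\item The function $rp$ is bounded and tends to $0$ at every point of $\Sigma\cup\{0,\infty\}$.
\item The function $p^3$ is locally Lipschitz, and $|(p^3)'|\lesssim r^{-4}$ almost everywhere.
\item If $(b,c)$ is critical and not exceptional, then $|G_{\mu\boxtimes\nu}(bc+\iu y)|\gtrsim y^{-1/3}$ for small $y>0$. Consequently, either $bc$ is an atom of $\mu\boxtimes\nu$, or $p^3$ is not integrable near $bc$.
\end{enumerate}
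\end{theorem}

\begin{corollary}\label{cor:equiv}
In the setting of Theorem \ref{thm:density}, the following are equivalent.
\begin{enumerate}
\item $\mu(\{b\})+\nu(\{c\})<1$ for all $b,c\neq0$.
\item $\mu\boxtimes\nu$ has no nonzero atom and $p\in L^3_{\rm loc}(\RR\setminus\{0\})$.
\item $\mu\boxtimes\nu$ has no nonzero atom and $xp(x)$ is bounded.
\item $\mu\boxtimes\nu$ has no nonzero atom, and $(xp(x))^3$ is a bounded Lipschitz function of $\log|x|$ on each half-line.
\end{enumerate}
\end{corollary}

Versions of (1)$\Rightarrow$(3) under additional hypotheses are \cite[Theorem 3.2]{Ji} and \cite[Theorem A.5]{AHK}.

\subsection{$T$-transform}

The $T$-transform of $\mu\in\Prob(\RR)$, which is the reciprocal of the $S$-transform, is defined in \cite{AHK} by $T_\mu(u)=uF_{\mu^{\boxplus(-1/u)}}(0-\iu0)$ for $-1<u<0$. It is continuous by \cite[Theorem 1.1(1)]{AHK}. An adaptation of Biane's estimate gives its exact H\"older exponent.

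\begin{theorem}\label{thm:T}
For every $\mu\in\Prob(\RR)$, the function $T_\mu$ is locally $1/3$-H\"older continuous on $(-1,0)$.
\end{theorem}

The exponents in Theorems \ref{thm:sub}, \ref{thm:density} and \ref{thm:T} cannot be improved; see Section \ref{sec:examples}.

\subsection{The other free convolutions}

For $\boxtimes$ on $\TT$, define critical pairs, exceptional pairs and $\Sigma$ as above, with $b,c\in\TT$. For $\boxplus$, allow all $b,c\in\RR$ and replace products by sums.

\begin{theorem}\label{thm:other}
Let $\lambda=\mu\boxplus\nu$ with $\mu,\nu\in\Prob(\RR)$, or $\lambda=\mu\boxtimes\nu$ with $\mu,\nu\in\Prob(\TT)$. Assume that $\mu$ and $\nu$ are nondegenerate.
\begin{enumerate}
\item In the first case, $\chi(G_\lambda(z),G_\lambda(z'))\lesssim|z-z'|^{1/3}$ on $\Hup$, and $G_\lambda(z)\to0$ as $z\to\infty$ in $\Hup$. In the second, $\eta_\lambda$ is $1/3$-H\"older continuous on $\DD$.
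\item Off $\Sigma$, the measure $\lambda$ has a continuous density $p$. Outside any neighborhood of $\Sigma$, the function $p^3$ is bounded and Lipschitz.
\item If $a\in\Sigma$ comes from a nonexceptional critical pair, then either $a$ is an atom of $\lambda$, or $p^3$ is not integrable near $a$.
\item The measure $\mu\boxplus\nu$ has a density in $L^3(\RR)$, that is, finite free Fisher information, if and only if $\mu(\{b\})+\nu(\{c\})<1$ for all $b,c\in\RR$.
\end{enumerate}
\end{theorem}

For earlier results on boundedness of the density, see \cite{Bel14} and \cite{BBH22}. When two masses add up to exactly one, there is no atom at the corresponding point, and Belinschi, Bercovici and Ho \cite[Remark 3.4]{BBH22} suspected that the density is always unbounded there. Part (3) confirms this for every nonexceptional pair. Some exception is needed, since $\mu=\nu=\frac12(\delta_1+\delta_{-1})$ gives the Haar measure on $\TT$.

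\subsection*{Outline of the paper}

Section \ref{sec:pre} collects tools. In Section \ref{sec:stab} we estimate the derivatives of the subordination functions. The plan of bounding a derivative by the inverse square of an imaginary part comes from \cite{Bia}, and it was developed for quadratic vector equations in \cite{AEK}. Stability of the additive subordination equations in the bulk, including the special role of two-point measures, was studied in \cite{BES16}. The new step is to bound the Jacobian of the subordination equations from below by the squared norm of a polynomial in two \emph{classically} independent variables, whose coefficients contain the imaginary parts in question. Section \ref{sec:reg} proves the results on $\mu\boxtimes\nu$, Section \ref{sec:T} treats the $T$-transform and optimality, and Section \ref{sec:other} proves Theorem \ref{thm:other}.

\section{Preliminaries}\label{sec:pre}

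\subsection{Elementary estimates}

Put $d(w)=|\Im w|/\jb w^2$. Then $d(1/w)=d(w)$, and $d(M(w))\asymp d(w)$ for any fixed M\"obius map $M$ with real coefficients. We often use the following fact.
\begin{quote}
(N) On a finite-dimensional space, a linear functional that vanishes on the kernel of a seminorm is bounded by a multiple of that seminorm.
\end{quote}
We also need the classical argument of Hardy and Littlewood.

\begin{lemma}\label{lem:HL}
Let $f$ be analytic on a half-plane, strip or disk $U$. If $|f'(z)|/\jb{f(z)}^2\le C(1+\operatorname{dist}(z,\partial U)^{-2/3})$, then $f$ is $1/3$-H\"older continuous on $U$ with respect to $\chi$.
\end{lemma}

\begin{proof}
Since $\chi\le1$, it suffices to consider two points at a small distance $\epsilon$. Move each of them inward by $\epsilon$ along the normal, and join the new points by a segment. The image of each of the three segments has spherical length $O(\epsilon^{1/3})$.
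\end{proof}

For a two-point measure $\mu=q\delta_b+(1-q)\delta_{b'}$, direct computation gives
\begin{equation}\label{eq:two}
h_\mu(w)=\frac{\ell_\mu-bb'w}{1-\ell'_\mu w},\qquad
\ell_\mu=qb+(1-q)b',\quad \ell'_\mu=qb'+(1-q)b .
\end{equation}
This is a M\"obius map, because $\ell_\mu\ell'_\mu-bb'=q(1-q)(b-b')^2\ne0$. Conversely, if $h_\mu$ is a M\"obius map, then $F_\mu(w)=w-h_\mu(1/w)$ is rational of degree two, and $\mu$ is a two-point measure.

\subsection{Denjoy--Wolff points}

An analytic self-map of $\Hup$ or $\DD$ other than the identity has a unique Denjoy--Wolff point. It is either an interior fixed point, or a boundary fixed point with angular derivative at most $1$. Heins' theorem \cite{Hei} states that if self-maps converge pointwise to a map other than the identity, then their Denjoy--Wolff points converge to that of the limit. A constant limit on the boundary is allowed, and is its own Denjoy--Wolff point. Lindel\"of's theorem states that if an analytic function omitting two finite values has a limit along a curve ending at a boundary point, then this is also its nontangential limit there. Both are recalled in \cite[Section 2]{AHK}.

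By \cite[Section 3]{AHK}, for $z\in\Hup$ the point $\omega_1(z)$ is the fixed point of
\[
\Phi_z(w)=zh_\nu(zh_\mu(w)),
\]
a self-map of $\Hup$ that is not an automorphism. The formula also defines a self-map of $\Hup$ for real $z\neq0$.

\section{Stability of the subordination equations}\label{sec:stab}

Fix nondegenerate $\mu\in\Prob(\RR)$ and $\nu\in\Prob(\RR_{\ge0})$. For $z\in\Hup$ we abbreviate
\[
\eta=\eta_{\mu\boxtimes\nu}(z),\qquad g=\frac1{1-\eta},\qquad
\omega_j=\omega_j(z),\qquad s=\frac{\Im z}{|z|}.
\]
Recall that $\eta\notin[0,\infty)$. From now on $X$ and $Y$ are classically independent random variables with laws $\mu$ and $\nu$. Define
\[
u_j(x)=\frac{1-\eta}{1-\omega_jx},\qquad j=1,2.
\]
Inside expectations, $u_1$ means $u_1(X)$ and $u_2$ means $u_2(Y)$. For each $z$ these variables are bounded, and $\E u_j=1$ by \eqref{eq:sub}. Let $v_j=\E|u_j-1|^2$.

\subsection{Variance bounds}

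The additive counterpart of the first inequality in \eqref{eq:var} below is familiar; see \cite[Sections 3--4]{BBH24}, where it is related to work of Haagerup and Lehner.

\begin{lemma}\label{lem:var}
There are real numbers $m_j=m_j(z)$ such that
\begin{equation}\label{eq:line}
v_j+\eta=m_j\omega_j .
\end{equation}
Moreover,
\begin{gather}
v_1v_2<|\eta|^2,\qquad
\frac{|\eta|^2+|\omega_j|^2}{\jb{\omega_j}^2}\lesssim v_j\lesssim\jb\eta^2,\label{eq:var}\\
|z|\lesssim\jb{\omega_1}\jb{\omega_2},\qquad
|z|^{-1}\lesssim\jb{1/\omega_1}\jb{1/\omega_2}.\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
We have $|u_j(x)|^2(1-\omega_jx)=(1-\eta)\overline{u_j(x)}$. Taking expectations gives \eqref{eq:line} with $m_1=\E[X|u_1|^2]$ and $m_2=\E[Y|u_2|^2]>0$. Hence $(v_1+\eta)(v_2+\eta)/\eta=m_1m_2z$. Take imaginary parts and use $\Im\eta=m_1\Im\omega_1$ to get
\[
1-\frac{v_1v_2}{|\eta|^2}=\frac{m_2\Im z}{\Im\omega_1}>0 .
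\]
This identity holds first on the dense set where $\Im\eta\neq0$, and then everywhere by continuity.

Next, $|u_j(x)-1|\ge|\omega_jx-\eta|/(\jb{\omega_j}\jb x)$. The form $\E[|\alpha X+\beta|^2\jb X^{-2}]$ is positive definite in $(\alpha,\beta)\in\CC^2$, and likewise for $Y$. This proves the lower bound for $v_j$. In particular $v_j\gtrsim\min\{1,|\eta|^2\}$, so the upper bound follows from $v_1v_2<|\eta|^2$. Multiplying the two lower bounds gives
\[
|\omega_1\omega_2|^2+|\eta|^4\lesssim|\eta|^2\jb{\omega_1}^2\jb{\omega_2}^2,
\]
which yields \eqref{eq:size} because $z=\omega_1\omega_2/\eta$.
\end{proof}

\begin{lemma}\label{lem:limits}
Along any sequence of points $z\in\Hup$, the following hold.
\begin{enumerate}
\item If $\omega_1\to0$ or $\omega_2\to0$, then $g\to1$.
\item If $\omega_1\to\infty$, then $g\to\mu(\{0\})$. If $\omega_2\to\infty$, then $g\to\nu(\{0\})$.
\item Suppose that $g\to\infty$ and that $\omega_1,\omega_2$ converge in the sphere. Then there is a critical pair $(b,c)$ with $\omega_1\to1/b$, $\omega_2\to1/c$, $z\to1/(bc)$ and
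\[
u_1(b)\to\frac1{\mu(\{b\})},\quad u_2(c)\to\frac1{\nu(\{c\})},\quad
(1-bcz)g\to\mu(\{b\})+\nu(\{c\})-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $R=(1-\omega_1X)^{-1}$ has mean $g$, and $\E|R|^2=|g|^2(1+v_1)\lesssim\jb g^2$ by \eqref{eq:var}. It converges pointwise to $R_0=1$ if $\omega_1\to0$, and to $R_0=\mathbf 1_{\{X=0\}}$ if $\omega_1\to\infty$. The variables $(R-R_0)/\jb g$ are bounded in $L^2$, hence uniformly integrable, so $(g-\E R_0)/\jb g\to0$. The same argument applies to $\omega_2$. This proves (1) and (2).

In (3), the limits of $\omega_1,\omega_2$ are therefore finite and nonzero; call them $1/b,1/c$. As $\eta\to1$, we have $z\to1/(bc)$. Also $u_1$ is bounded in $L^2$, and $u_1(x)\to0$ for $x\ne b$. Since $\E u_1=1$, the point $b$ is an atom of $\mu$ and $\mu(\{b\})u_1(b)\to1$. Thus $\liminf v_1\ge1/\mu(\{b\})-1$, and similarly for $\nu$. By \eqref{eq:var},
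\begin{equation}\label{eq:kappa}
\kappa:=\Big(\frac1{\mu(\{b\})}-1\Big)\Big(\frac1{\nu(\{c\})}-1\Big)\le1,
\end{equation}
which is equivalent to criticality. The last limit follows from the identity
\[
\eta\,(1-bcz)g=\frac1{u_1(b)}+\frac1{u_2(c)}-1-\frac1{g\,u_1(b)u_2(c)} .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:limits}
There is a constant $K$ such that, for every $z\in\Hup$,
\begin{equation}\label{eq:dich}
\max_j|\omega_j|\le K\qquad\text{or}\qquad\min_j|\omega_j|\ge1/K .
\end{equation}
Also, $g\to1$ as $z\to0$, and $g\to m_0:=\max\{\mu(\{0\}),\nu(\{0\})\}$ as $z\to\infty$. Both limits are unrestricted in $\Hup$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:limits}, one subordination function cannot tend to $0$ while the other tends to $\infty$. This gives \eqref{eq:dich}. By the same lemma and \eqref{eq:size}, the cluster set of $g$ at $0$ is $\{1\}$, and its cluster set at $\infty$ lies in $\{\mu(\{0\}),\nu(\{0\})\}$. The latter cluster set is connected. It contains the nontangential limit $(\mu\boxtimes\nu)(\{0\})$, which equals $m_0$ by \cite[Theorem 1.9(3)]{AHK}.
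\end{proof}

The rest of this section uses only \eqref{eq:sub} and these three results, which are symmetric in $\mu$ and $\nu$.

\subsection{The Jacobian}

Set
\[
A=\frac{\E(u_1-1)^2}\eta,\qquad B=\frac{\E(u_2-1)^2}\eta,\qquad \Delta=|1-AB|,
\]
and
\begin{equation}\label{eq:W}
W(x,y)=1-\frac{(u_1(x)-1)(u_2(y)-1)}\eta
=\frac{(1-\eta)(1-zxy)}{(1-\omega_1x)(1-\omega_2y)} .
\end{equation}
The second equality uses $\omega_1\omega_2=z\eta$. Finally, put
\[
\delta=\big(\E[(\Im W(X,Y))^2]\big)^{1/2},\qquad
f^\sharp(z)=\frac{|zf'(z)|}{\jb{f(z)}^2}.
\]

\begin{lemma}\label{lem:jac}
We have $2\delta^2<\Delta\le2$, and $f^\sharp\lesssim1/\Delta$ for $f\in\{\eta,\omega_1,\omega_2\}$.
\end{lemma}

\begin{proof}
Let $Z=1-W(X,Y)$. By independence, $\E Z^2=AB$ and $\E|Z|^2=v_1v_2/|\eta|^2<1$. Hence $\Delta\le2$ and
\[
\Re(1-AB)=1-\E|Z|^2+2\delta^2>2\delta^2 .
\]
Differentiation under the integral gives $\omega_1\eta_\mu'(\omega_1)/\eta=1+A$ and $\omega_2\eta_\nu'(\omega_2)/\eta=1+B$. The logarithmic derivative of \eqref{eq:sub} then yields
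\[
\frac{z\omega_1'}{\omega_1}=\frac{1+B}{1-AB},\qquad
\frac{z\omega_2'}{\omega_2}=\frac{1+A}{1-AB},\qquad
\frac{z\eta'}\eta=\frac{(1+A)(1+B)}{1-AB}.
\]
By \eqref{eq:var}, $|z\eta'|\Delta\le2|\eta|+v_1+v_2\lesssim\jb\eta^2$. Since $|B|\le v_2/|\eta|\le|\eta|/v_1$, we also get
\[
|z\omega_1'|\Delta\lesssim|\omega_1|
+\frac{|\omega_1||\eta|\jb{\omega_1}^2}{|\eta|^2+|\omega_1|^2}
\lesssim\jb{\omega_1}^2 .
\]
The bound for $\omega_2$ is symmetric.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Suppose that $\mu$ and $\nu$ are not both two-point measures. Then, uniformly on $\Hup$,
\[
d(\eta)\lesssim\delta,\qquad d(\omega_1)+d(\omega_2)\lesssim\delta+s .
\]
\end{proposition}

\begin{proof}
We start with two remarks. If $|1-\eta|\le\frac12$ or $|1-1/\eta|\le\frac12$, then $\Re\eta\ge\frac12$ and $|\eta|\le2$. In that case \eqref{eq:line} gives
\begin{equation}\label{eq:near1}
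d(\omega_j)\le\frac{|\Im\omega_j|}{|\omega_j|}=\frac{|\Im\eta|}{|v_j+\eta|}\lesssim d(\eta).
\end{equation}
Second, the identity $\omega\,\Im\epsilon-\epsilon\,\Im\omega=\Im(\epsilon\bar\omega)$ shows that, for all $\epsilon,\omega\in\CC$,
\begin{equation}\label{eq:elem}
|\epsilon|\,|\Im\omega|\le|\Im(\epsilon\bar\omega)|+|\omega|\,|\Im\epsilon| .
\end{equation}

Clearing denominators in $\Im W$ produces the real polynomial
\begin{align*}
Q(x,y)&=|1-\omega_1x|^2|1-\omega_2y|^2\,\Im W(x,y)\\
&=\Im\big[(1-\eta)(1-zxy)(1-\bar\omega_1x)(1-\bar\omega_2y)\big].
\end{align*}
It belongs to the space $\mathcal P$ of polynomials $\sum_{i,k=0}^2Q_{ik}x^iy^k$ with $Q_{20}=Q_{02}=0$. With $N=|\omega_1\omega_2|^2$, the relation $z=\omega_1\omega_2/\eta$ gives
\begin{equation}\label{eq:coef}
\begin{aligned}
Q_{00}&=-\Im\eta, & Q_{22}/N&=-\Im(1/\eta),\\
Q_{10}&=-\Im[(1-\eta)\bar\omega_1],\qquad & Q_{12}/N&=-\Im[(1-1/\eta)/\bar\omega_1],\\
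Q_{01}&=-\Im[(1-\eta)\bar\omega_2], & Q_{21}/N&=-\Im[(1-1/\eta)/\bar\omega_2].
\end{aligned}
\end{equation}
The second column arises from the first when $\eta,\omega_1,\omega_2$ are replaced by their reciprocals. Define a seminorm on $\mathcal P$, independent of $z$, by
\[
\|P\|^2=\E\big[|P(X,Y)|^2\jb X^{-4}\jb Y^{-4}\big].
\]
Its kernel consists of the polynomials vanishing on $\supp\mu\times\supp\nu$. Since $|1-\omega x|\le\jb\omega\jb x$, we have $\|Q\|\le\delta\jb{\omega_1}^2\jb{\omega_2}^2$.

By symmetry we may assume that $\supp\mu$ has at least three points.

\medskip\noindent\textbf{Case 1:} $\supp\nu$ contains two nonzero points.
Suppose $\|P\|=0$. For each $y\in\supp\nu$ the quadratic $P(\cdot,y)$ vanishes identically, so $P_{00}+P_{01}y=0$ and $y(P_{21}+P_{22}y)=0$. These four coefficients are therefore zero, and (N) gives
\[
|Q_{00}|+|Q_{01}|+|Q_{21}|+|Q_{22}|\lesssim\delta\jb{\omega_1}^2\jb{\omega_2}^2 .
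\]
Under the first alternative of \eqref{eq:dich}, the first column of \eqref{eq:coef} and \eqref{eq:elem} give $|\Im\eta|\lesssim\delta$ and $|1-\eta||\Im\omega_2|\lesssim\delta$. Under the second alternative $\jb{\omega_1}^2\jb{\omega_2}^2\lesssim N$, and the second column gives the same bounds for $1/\eta$ and $1/\omega_2$. In view of \eqref{eq:near1}, both alternatives imply
\[
d(\eta)+d(\omega_2)\lesssim\delta .
\]
If $\supp\nu$ has at least three points, then $d(\omega_1)\lesssim\delta$ by symmetry.

Otherwise $h_\nu$ is a real M\"obius map with $h_\nu(0)\neq\infty$ and $h_\nu(\infty)\ne0$, by \eqref{eq:two}. Put $h=h_\nu(\omega_2)=\omega_1/z$, so that $d(h)\lesssim\delta$. If $|h|$ is small, then $\omega_2$ is bounded, and \eqref{eq:size} gives $1/|h|\lesssim\jb{\omega_1}/|\omega_1|$. If $|h|$ is large, then $1/\omega_2$ is bounded, and \eqref{eq:size} gives $|h|\lesssim\jb{\omega_1}$. Thus $\jb h^2/|h|\lesssim\jb{\omega_1}^2/|\omega_1|$ in all cases. As $\omega_1=zh$, it follows that
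\[
d(\omega_1)\le\frac{|\omega_1|}{\jb{\omega_1}^2}\Big(s+\frac{|\Im h|}{|h|}\Big)
\lesssim s+d(h)\lesssim s+\delta .
\]

\noindent\textbf{Case 2:} $\nu=(1-q)\delta_0+q\delta_c$.
Now \eqref{eq:two} gives
\begin{equation}\label{eq:proj}
\eta=\frac{qc\,\omega_2}{1-(1-q)c\,\omega_2},\qquad \omega_1=cz\,(q+(1-q)\eta).
\end{equation}
In particular $d(\omega_2)\asymp d(\eta)$. Restrict the expectation defining $\delta$ to the event $Y=0$, and apply (N) to the linear polynomial $Q(x,0)$. This gives $|Q_{00}|+|Q_{10}|\lesssim\delta\jb{\omega_1}^2$. We claim that
\begin{equation}\label{eq:min}
|\Im\eta|\lesssim\delta\min\{\jb{\omega_1},\jb\eta\}^2 .
\end{equation}
If $\mu(\{0\})>0$, then $W(0,0)=1-\eta$ gives $|\Im\eta|\lesssim\delta$ directly. If $\mu(\{0\})=0$, it suffices to show $\jb{\omega_1}\lesssim\jb\eta$. For bounded $z$ this follows from \eqref{eq:proj}. Near $z=\infty$ the function $\omega_1$ is bounded, by Lemma \ref{lem:limits}(2), because $g\to1-q\neq0$. This proves \eqref{eq:min}, and hence $d(\eta)\lesssim\delta$.

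If $|1-\eta|\le\frac12$, then \eqref{eq:near1} bounds $d(\omega_1)$. Otherwise $|1-\eta|\asymp\jb\eta$, and \eqref{eq:elem} and \eqref{eq:min} give
\[
\jb\eta|\Im\omega_1|\lesssim\delta\jb{\omega_1}^2+|\omega_1|\,\delta\jb{\omega_1}\jb\eta .
\]
So $d(\omega_1)\lesssim\delta$.
\end{proof}

\section{Regularity of free multiplicative convolution}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm:sub}}

Let $f\in\{\eta,\omega_1,\omega_2\}$. By Lemma \ref{lem:HL}, applied in the strip $0<\Im\log z<\pi$, the H\"older estimate follows from
\begin{equation}\label{eq:goal}
f^\sharp\lesssim s^{-2/3}.
\end{equation}

\noindent\textbf{Step 1.} Suppose that $\mu,\nu$ are not both two-point measures. The functions $\omega_1$, $\omega_2/z$ and $\eta/z$ have nonnegative imaginary part on $\Hup$. The Schwarz--Pick lemma therefore gives $|zf'|\le2|f|+|\Im f|/s$, so that
\[
f^\sharp\le1+d(f)/s .
\]
Let $C\ge1$ be a constant with $d(f)\le C(\delta+s)$, as in Proposition \ref{prop:main}. If $d(f)\le2Cs$, then $f^\sharp\lesssim1$. Otherwise $d(f)\le2C\delta$, and Lemma \ref{lem:jac} gives $f^\sharp\lesssim d(f)^{-2}$. Combined with $f^\sharp\lesssim d(f)/s$, this gives $(f^\sharp)^3\lesssim s^{-2}$.

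\medskip\noindent\textbf{Step 2.} Suppose that both are two-point measures. By \eqref{eq:two}, the equation $\Phi_z(w)=w$ is a nontrivial equation of degree at most two over the field $\RR(z)$. Hence $\omega_1$, $\omega_2=zh_\mu(\omega_1)$ and $\eta$ lie in an extension of $\RR(z)$ of degree at most two. So $f$ is a meromorphic function of $\sqrt{z-z_0}$ near any $z_0\in\RR$, and of $z^{-1/2}$ near $\infty$. Meromorphic functions have locally bounded spherical derivative. Thus $f^\sharp$ is bounded near $0$ and $\infty$, and is $O(|z-z_0|^{-1/2})$ near every other real $z_0$. Compactness gives $f^\sharp\lesssim s^{-1/2}$, which implies \eqref{eq:goal}.

\medskip\noindent\textbf{Step 3.} It remains to treat $0$ and $\infty$. For $\eta$ this is Corollary \ref{cor:limits}. Since $\omega_j$ is uniformly continuous in $\log z$, a nontangential limit at either point is automatically unrestricted. At $0$ the nontangential limits are known.

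Let $z\to\infty$ in a sector $\theta<\arg z<\pi-\theta$. By \cite[Proposition 2.5]{AHK},
\[
\Phi_z(w)=\frac{\eta_\nu(zh_\mu(w))}{h_\mu(w)}\longrightarrow\frac{1-1/\nu(\{0\})}{h_\mu(w)},
\]
where the limit is the constant $\infty$ if $\nu(\{0\})=0$. The limit is not the identity, because $\eta_\mu$ is not constant. By Heins' theorem, $\omega_1$ converges. Next, $\theta\le\arg\omega_2\le2\pi-\theta$. Every cluster point of $\omega_2$ is therefore $0$, $\infty$, or a solution of $g_\nu(w)=m_0$ in $\CC\setminus[0,\infty)$. The cluster set is countable and connected, so it is a single point. \qed

\subsection{Proof of Theorem \ref{thm:density}}

\noindent\textbf{(1)} By Theorem \ref{thm:sub}, $g$ is spherically continuous on $\Hup\cup\RR\cup\{\infty\}$. By Lemma \ref{lem:limits}(3), it is finite except possibly at the points $1/a$ with $a\in\Sigma$. Stieltjes inversion shows that off $\Sigma\cup\{0\}$ the measure $\mu\boxtimes\nu$ has the continuous density given by
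\[
\pi xp(x)=\Im g(1/x).
\]
As $g(0)$ and $g(\infty)$ are real, $xp(x)\to0$ at $\infty$ and at $0$. Let $a\in\Sigma$. If $g(1/a)$ is finite, then $p$ is bounded near $a$. If $g(1/a)=\infty$, put $k(z)=(1-az)g(z)$. By Lemma \ref{lem:limits}(3), $k$ has a real limit at $1/a$. Hence $\pi(x-a)p(x)=\Im k(1/x)\to0$ as $x\to a$.

\medskip\noindent\textbf{(2)} Assume first that $\mu,\nu$ are not both two-point measures. Since $g$ is a real M\"obius image of $\eta$, Lemma \ref{lem:jac} and Proposition \ref{prop:main} give $g^\sharp\lesssim1/\Delta$ and $d(g)^2\lesssim\Delta$. Outside fixed small neighborhoods of the points where $g=\infty$, we therefore have $|zg'|(\Im g)^2\lesssim1$. So the gradient of $(\Im g)^3$ is $O(1/|z|)$ there. On the boundary, $(xp)^3$ is locally Lipschitz with derivative $O(1/|x|)$. Since $xp$ is bounded in this region, $|(p^3)'|\lesssim|x|^{-4}\le r^{-4}$.

Now let $g(1/a)=\infty$, let $z$ be close to $1/a$, and take $(b,c)$ from Lemma \ref{lem:limits}(3). Call a quantity \emph{almost real} if it is bounded and its imaginary part is $O(\delta)$. This property is preserved by sums, products, and quotients whose denominators stay away from zero. By Proposition \ref{prop:main} and \eqref{eq:near1}, the quantities $\eta$, $\omega_1$, $\omega_2$ and $z=\omega_1\omega_2/\eta$ are almost real.

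Fix a compact set $J\not\ni c$ with $\nu(J)>0$. Since $b$ is an atom of $\mu$, there is $y\in J$, depending on $z$, with $|\Im W(b,y)|\lesssim\delta$. We have
\[
W(b,y)=u_1(b)\,\frac{1-zby}{1-\omega_2y}.
\]
Here $u_1(b)$ is bounded, and both terms of the fraction are close to $1-y/c$, which stays away from zero. Hence $u_1(b)$ is almost real, and by symmetry so is $u_2(c)$. Moreover $W(b,c)=k\,u_1(b)u_2(c)$ and $|\Im W(b,c)|\lesssim\delta$. Thus $k$ is almost real. On the other hand,
\[
|(1-az)k'|\le|ak|+|1-az|^2|g'|\lesssim1+|k|^2/\Delta\lesssim1/\Delta .
\]
It follows that $|k'|(\Im k)^2\lesssim|1-az|^{-1}$. On the boundary, $((x-a)p(x))^3$ therefore has derivative $O(|x-a|^{-1})$. Together with (1), this gives $|(p^3)'|\lesssim|x-a|^{-4}$.

If both measures are two-point measures, then $g$ solves a quadratic equation over $\RR(z)$. Hence $p^2=\max\{D,0\}$ for a real rational function $D$. The set $\{D>0\}$ is a finite union of bounded intervals. By (1), the poles of $D$ in its closure lie in $\Sigma\cup\{0\}$ and have order at most two. So $|(p^3)'|=\frac32\sqrt D\,|D'|\lesssim r^{-4}$ on this set, and $p=0$ elsewhere.

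\medskip\noindent\textbf{(3)} Put $a=bc$ and $t=1/a$. We first show that $\Phi_t$ is not the identity. Otherwise $h_\mu$ and $h_\nu$ are M\"obius maps, by the equality case of the Schwarz--Pick lemma. Both measures are then two-point measures, and $th_\mu$ is the inverse of $th_\nu$. By \eqref{eq:two},
\[
\frac{t\ell_\mu-tbb'w}{1-\ell_\mu'w}=\frac{t\ell_\nu-w}{tcc'-\ell_\nu'w}.
\]
The coefficients on the two sides are proportional, which forces $t^2bb'cc'=1$. This means that the pair is exceptional, contrary to assumption.

We locate the Denjoy--Wolff point of $\Phi_t$ by the usual angular derivative argument; compare \cite[Remark 3.4]{BBH22}. As $w\to1/b$ nontangentially, $(1-bw)g_\mu(w)\to\mu(\{b\})$, so
\[
\frac{h_\mu(w)}b-1=(bw-1)\Big(\frac1{\mu(\{b\})}-1+o(1)\Big).
\]
Thus $th_\mu(w)\to1/c$ nontangentially. The analogous expansion of $h_\nu$ gives
\[
b\,\Phi_t(w)-1=(bw-1)(\kappa+o(1)),
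\]
with $\kappa\le1$ as in \eqref{eq:kappa}. So the Denjoy--Wolff point is $1/b$, and $\omega_1(t)=1/b$ by Heins' theorem. Lindel\"of's theorem, applied to $\eta_\mu$ along the curve $y\mapsto\omega_1(t+\iu y)$, gives $\eta(t)=1$.

Theorem \ref{thm:sub} now implies $|g(z)|\gtrsim|z-t|^{-1/3}$ near $t$, which is the stated bound on $G_{\mu\boxtimes\nu}$. If $a$ is not an atom, H\"older's inequality gives, for every small $\epsilon>0$,
\[
\limsup_{y\downarrow0}y^{1/3}|G_{\mu\boxtimes\nu}(a+\iu y)|
\lesssim\|p\|_{L^3(a-\epsilon,a+\epsilon)} .
\]
If $p^3$ were integrable near $a$, the right side would tend to $0$ with $\epsilon$, a contradiction. \qed

\begin{proof}[\textbf{Proof of Corollary \ref{cor:equiv}}]
Theorem \ref{thm:density} with $r(x)=|x|$ gives (1)$\Rightarrow$(4), and (4)$\Rightarrow$(3)$\Rightarrow$(2) is clear. Assume (2), and suppose that $(b,c)$ is critical. By Theorem \ref{thm:density}(3), every critical pair is exceptional. In particular both measures are two-point measures, with all four atoms nonzero. Two masses with sum greater than one would produce a nonzero atom \cite[Theorem 1.9(2)]{AHK}, so all four masses equal $\frac12$. Then $(b,c')$ is critical too, and hence $bc=b'c'$ and $bc'=b'c$. This gives $c^2=c'^2$, which is impossible for distinct positive numbers.
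\end{proof}

\section{$T$-transform and optimality}\label{sec:T}

Let $H=F_\mu-\mathrm{id}$. For $t>1$ and $z\in\CC^-\cup\RR$, let $\sigma_t(z)$ be the Denjoy--Wolff point of $w\mapsto z+(t-1)H(w)$ on $\CC^-$. By \cite[Section 5]{AHK}, it is finite and jointly continuous in $(t,z)$, it lies in $\CC^-$ when $z$ does, and
\begin{equation}\label{eq:sigma}
F_{\mu^{\boxplus t}}(z)=\frac{t\sigma_t(z)-z}{t-1},\qquad
T_\mu(-1/t)=\frac{\sigma_t(0)}{1-t}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:T}}

For a point mass, $T_\mu$ is constant. Otherwise $H(w)=\gamma+\int\frac{1+xw}{x-w}\,d\rho(x)$, with $\gamma\in\RR$ and a finite measure $\rho\ne0$. Let $t$ range over a compact interval in $(1,\infty)$, on which the constants may depend. Let $z=-\iu y$ with $0<y\le1$. Then $\sigma=\sigma_t(z)$ is bounded. The imaginary part of the equation $\sigma=z+(t-1)H(\sigma)$ gives
\[
\Re\big[1-(t-1)H'(\sigma)\big]
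=\frac y{|\Im\sigma|}+2(t-1)(\Im\sigma)^2\int\frac{1+x^2}{|x-\sigma|^4}\,d\rho(x)
\gtrsim y^{2/3}.
\]
Hence $|\partial_z\sigma|\lesssim y^{-2/3}$. Also $\partial_t\sigma=H(\sigma)\partial_z\sigma$, and $H(\sigma)=(\sigma-z)/(t-1)$ is bounded. Comparing both $\sigma_t(0)$ and $\sigma_{t'}(0)$ with the values at $-\iu y$, we get
\[
|\sigma_t(0)-\sigma_{t'}(0)|\lesssim y^{1/3}+|t-t'|\,y^{-2/3}.
\]
Take $y=|t-t'|\le1$ and use \eqref{eq:sigma}. \qed

\subsection{Examples}\label{sec:examples}

\begin{example}
Cube roots and their inverses are known to occur in densities of convolution powers \cite{Mor}. The following family is explicit. For $\gamma\in\RR$, let $\mu$ be the three-point measure with
\[
F_\mu(w)=w+\gamma+\frac{w-1}{1-(w-1)^2},
\]
and let $\nu=\frac12(\delta_0+\delta_2)$. Then $\mu\boxtimes\nu=\frac12\delta_0+\frac12\mu^{\boxplus2}$ by \cite[Lecture 14]{NS}. Writing $\sigma_2(z)=1+v$, we find
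\[
z=1-\gamma-\frac{v^3}{1-v^2},\qquad F_{\mu^{\boxplus2}}(z)=1+\gamma+2v+O(v^3).
\]
At $z_0=1-\gamma$, the point $1$ is a fixed point of $z_0+H$ with derivative $1$, so $\sigma_2(z_0)=1$. Near $z_0$, the only branch of the cube root that maps $\CC^-$ into $\CC^-$ has $\arg v\in[-2\pi/3,-\pi/3]$ asymptotically. Hence $|\Im v|\asymp|v|\asymp|z-z_0|^{1/3}$.
\begin{itemize}
\item For $\gamma=0$, we get $p(x)\asymp|x-1|^{1/3}$ near $1$. By \eqref{eq:proj}, none of $\eta,\omega_1,\omega_2$ has a better H\"older exponent at $1$. No power $p^q$ with $0<q<3$ is Lipschitz there.
\item For $\gamma=-1$, the pair $(1,2)$ is critical, $2$ is not an atom, and $p(x)\asymp|x-2|^{-1/3}$. So $p\in L^q$ near $2$ for every $q<3$, and Theorem \ref{thm:density}(3) is sharp.
\item For $\gamma=1$, write instead $\sigma_t(0)=1+v$. Then $v\to0$ as $t\to2$, and
\[
(2-t)(1+v)=(t-1)\frac{v^3}{1-v^2}.
\]
Thus $|T_\mu(u)-T_\mu(-\frac12)|\asymp|u+\frac12|^{1/3}$ near $-\frac12$.
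\end{itemize}
\end{example}

\begin{example}
By \cite[Theorem 1.7]{AHK}, the positive Boolean stable law of any index $\alpha\in(0,1)$ is a free multiplicative convolution of two nondegenerate measures. Its density is
\[
p(x)=\frac{\sin\alpha\pi}\pi\cdot\frac{x^{\alpha-1}}{x^{2\alpha}+2x^\alpha\cos\alpha\pi+1},\qquad x>0 .
\]
So $p\asymp x^{\pm\alpha-1}$ and $|(p^3)'|\asymp x^{\pm3\alpha-4}$, with the upper sign near $0$ and the lower sign near $\infty$. Since $\alpha$ can be arbitrarily small, the powers of $r$ in Theorem \ref{thm:density} are optimal at both ends.
\end{example}

\section{The other free convolutions: proof of Theorem \ref{thm:other}}\label{sec:other}

In each setting we redefine $u_j,A,B,W$. The quantities $v_j,\Delta,\delta$ are then defined as in Section \ref{sec:stab}.

\subsection{Additive convolution}

Let $F=F_\lambda$. By \cite{BB07} there are analytic self-maps $\omega_1,\omega_2$ of $\Hup$ with
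\[
F=F_\mu(\omega_1)=F_\nu(\omega_2)=\omega_1+\omega_2-z .
\]
Put $u_j(x)=F/(\omega_j-x)$, $A=\E(u_1-1)^2$, $B=\E(u_2-1)^2$ and
\[
W(x,y)=1-(u_1(x)-1)(u_2(y)-1)=\frac{F\,(z-x-y)}{(\omega_1-x)(\omega_2-y)} .
\]
Then $\E u_j=1$ and $v_j=\Im F/\Im\omega_j-1$. Since $\Im F<\Im\omega_1+\Im\omega_2$, we have $v_1v_2<1$. As in Lemma \ref{lem:var},
\begin{equation}\label{eq:addvar}
v_j\gtrsim\frac{\jb{F-\omega_j}^2}{\jb{\omega_j}^2}\gtrsim\jb F^{-2},
\qquad\text{and hence}\qquad v_j\lesssim\jb F^2 .
\end{equation}
Differentiation gives $F'=(1+A)(1+B)/(1-AB)$. As in Lemma \ref{lem:jac}, we obtain $\Delta>2\delta^2$ and $|F'|/\jb F^2\lesssim1/\Delta$.

\begin{lemma}\label{lem:add}
If $\mu,\nu$ are not both two-point measures, then $d(F)\lesssim\delta+\Im z$ on $\Hup$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $\delta+\Im z=o(d(F))$ and $\omega_1,\omega_2$ converge in the sphere. The constants below may depend on this sequence.

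\medskip\noindent\textbf{Case 1:} one of the two, say $\omega_1$, is bounded. Then $v_1\gtrsim1$ by \eqref{eq:addvar}, so $v_2\lesssim1$. It follows that $\jb{\omega_2}\lesssim\jb F$. Indeed, otherwise $u_2\to0$ pointwise along a subsequence, while $u_2$ is bounded in $L^2$ and has mean one.

Consider the polynomial
\[
|\omega_1-x|^2|\omega_2-y|^2\,\Im W(x,y)=\Im\big[F(z-x-y)(\bar\omega_1-x)(\bar\omega_2-y)\big].
\]
It has degree at most two in each variable and no $x^2y^2$ term. Its coefficients of $x^2y$ and $xy^2$ both equal $-\Im F$. If $\supp\mu$ has at least three points, any polynomial with these degree restrictions that vanishes on $\supp\mu\times\supp\nu$ has no $x^2y$ term. The same holds for $\supp\nu$ and $xy^2$. So (N) gives $\Im F\lesssim\delta\jb{\omega_1}^2\jb{\omega_2}^2\lesssim\delta\jb F^2$, a contradiction.

\medskip\noindent\textbf{Case 2:} both tend to $\infty$. By symmetry and passing to a subsequence, assume $v_2\le1$. Integrate the identity $u_1(x)-u_1(0)=xu_1(x)/\omega_1$ over $I_M=[-M,M]$. As $u_1-1$ has mean zero, we obtain
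\[
|u_1(0)-1|\,\mu(I_M)\le\sqrt{v_1\,\mu(\RR\setminus I_M)}+\frac{M\sqrt{1+v_1}}{|\omega_1|}.
\]
The same holds for $u_2$. Since $M$ is arbitrary and $u_j(x)/u_j(0)\to1$, it follows that
\[
u_j(x)-1=o(1+\sqrt{v_j})\quad\text{locally uniformly in }x .
\]
In particular $F/\omega_2\to1$.

Fix a compact set $I$ with $\mu(I)>0$, and disjoint compact sets $J_1,J_2$ with $\nu(J_i)>0$. By Markov's inequality on $I\times J_1\times J_2$, for each $z$ there are $x\in I$ and $y_i\in J_i$ with
\[
|\Im W(x,y_i)|\lesssim\delta,\qquad|u_2(y_i)-1|\lesssim\sqrt{v_2},\qquad i=1,2.
\]
Then $W(x,y_i)=1+o((1+\sqrt{v_1})\sqrt{v_2})\to1$. So the quotient
\[
\frac{W(x,y_1)}{W(x,y_2)}=\Big(1+\frac{y_2-y_1}{z-x-y_2}\Big)\Big(1+\frac{y_1-y_2}{\omega_2-y_1}\Big)
\]
tends to $1$ and has imaginary part $O(\delta)$. The second factor tends to $1$, hence so does the first. Therefore $z\to\infty$, and the first factor has imaginary part $O(\Im z)$. The second factor thus has imaginary part $O(\delta+\Im z)$, that is, $\Im\omega_2/|\omega_2|^2\lesssim\delta+\Im z$. But $\Im\omega_2=\Im F/(1+v_2)\ge\Im F/2$ and $|\omega_2|\sim|F|$, a contradiction.
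\end{proof}

Suppose that the lemma applies. The Schwarz--Pick lemma gives $|F'|/\jb F^2\le d(F)/\Im z$. Distinguishing the cases $d(F)\lesssim\Im z$ and $d(F)\lesssim\delta$, we obtain
\begin{equation}\label{eq:addfinal}
\frac{|F'|}{\jb F^2}\,d(F)^2\lesssim1,\qquad\text{and hence}\qquad
\frac{|F'|}{\jb F^2}\lesssim(\Im z)^{-2/3}.
\end{equation}
These bounds are unchanged when $F$ is replaced by $G_\lambda=1/F$. Lemma \ref{lem:HL} gives the H\"older estimate. For two two-point measures, $G_\lambda$ is analytic at $\infty$ and has degree at most two over $\RR(z)$, so Step 2 of the proof of Theorem \ref{thm:sub} applies.

If $F$ is bounded along a sequence, then both $u_j$ are bounded in $L^2$ by \eqref{eq:addvar}. Having mean one, they cannot tend to zero pointwise. Hence $\omega_1$, $\omega_2$ and $z$ are bounded. This shows that $G_\lambda\to0$ at $\infty$, and completes (1).

If $F\to0$, $\omega_1\to b$ and $\omega_2\to c$, then $u_1\to0$ off $b$ and $u_2\to0$ off $c$. As in Lemma \ref{lem:limits}(3), the pair $(b,c)$ is critical, and $z\to b+c\in\Sigma$. So $G_\lambda$ is bounded outside any neighborhood of $\Sigma$, and \eqref{eq:addfinal} bounds the gradient of $(\Im G_\lambda)^3$ there. For two two-point measures we use $p^2=\max\{D,0\}$ with $D$ rational, as before. This proves (2).

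For (3), let $H_\mu=F_\mu-\mathrm{id}$ and $H_\nu=F_\nu-\mathrm{id}$. Then $\omega_1(z)$ is the fixed point of $\Phi_z(w)=z+H_\nu(z+H_\mu(w))$. Let $a=b+c$. If $\Phi_a$ is the identity, then $H_\mu,H_\nu$ are automorphisms, both measures are two-point measures, and $F_\nu(a+H_\mu(w))=F_\mu(w)$. At $w=b'$ this gives $F_\nu(a-b')=0$, so $a=b'+c'$ and the pair is exceptional. Otherwise, the nontangential expansion
\[
H_\mu(w)=-b+(w-b)\big(1/\mu(\{b\})-1+o(1)\big)
\]
and its analogue for $\nu$ show that $\Phi_a$ fixes $b$ with angular derivative $\kappa\le1$. The theorems of Heins and Lindel\"of give $F(a)=0$, and we finish as in Theorem \ref{thm:density}(3).

For (4), if $\Sigma$ is empty, then $p$ is bounded and lies in $L^3$. Conversely, suppose that $\lambda$ has an $L^3$ density and that $(b,c)$ is critical. By (3), every critical pair is exceptional. Two masses with sum greater than one produce an atom \cite[Theorem 4.1]{Bel08}, so all four masses equal $\frac12$. Then $b+c=b'+c'$ and $b+c'=b'+c$, which contradicts $c\neq c'$.

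\subsection{Multiplicative convolution on the circle}

If both first moments vanish, then $\lambda$ is the Haar measure. A critical pair then forces each measure to be uniform on two antipodal points, so it is exceptional. Otherwise $\eta$ is nonconstant, and \eqref{eq:sub} holds with analytic self-maps $\omega_j$ of $\DD$ that fix $0$ \cite[Theorem 2.2]{BBH22}. Define $u_j,A,B,W$ exactly as in Section \ref{sec:stab}, at points with $|z|\ge\frac12$ and $\eta\neq0$.

The identity $2\Re\frac1{1-w}-1=\frac{1-|w|^2}{|1-w|^2}$ gives
\[
v_j=\frac{|\omega_j|^2-|\eta|^2}{1-|\omega_j|^2}.
\]
Since $|\eta|>|\omega_1\omega_2|$, we get $v_1v_2\le|\omega_1\omega_2|^2<|\eta|^2$. As before $v_j\gtrsim|\eta|^2$, so $v_j\lesssim1$. The proof of Lemma \ref{lem:jac} now yields $\Delta>2\delta^2$ and $|\eta'|\lesssim1/\Delta$.

For $x,y\in\TT$, the function
\[
xy\,|1-\omega_1x|^2|1-\omega_2y|^2\,\Im W(x,y)
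=xy\,\Im\big[(1-\eta)(1-zxy)(1-\bar\omega_1\bar x)(1-\bar\omega_2\bar y)\big]
\]
is a polynomial in the complexification of $\mathcal P$, with $L^2(\mu\otimes\nu)$ norm at most $16\delta$. Its constant coefficient is
\[
\frac{(1-\eta)\bar\omega_1\bar\omega_2+(1-\bar\eta)\bar z}{2\iu}
=\frac{\bar z\,(1-|\eta|^2)}{2\iu}.
\]
Suppose that one support has at least three points. Then every polynomial of this form that vanishes on $\supp\mu\times\supp\nu$ has constant coefficient zero. By (N), $1-|\eta|^2\lesssim\delta$. Therefore
\[
|\eta'|\,(1-|\eta|^2)^2\lesssim1,
\]
and this bound extends to all of $\DD$ by continuity and compactness. With the Schwarz--Pick lemma it gives $|\eta'|\lesssim(1-|z|)^{-2/3}$, and (1) follows from Lemma \ref{lem:HL}.

The proof of Lemma \ref{lem:limits}(3) shows that $\eta(z)=1$ is possible only if $\bar z\in\Sigma$. Elsewhere on $\TT$, $2\pi p(\bar z)$ is the boundary value of $P=(1-|\eta|^2)/|1-\eta|^2$. Where $\eta$ stays away from $1$, we have $|\nabla P^3|\lesssim|\eta'|(1-|\eta|^2)^2\lesssim1$. This proves (2).

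For two two-point measures, \eqref{eq:two} shows that $\eta$ has degree at most two over $\CC(z)$, which gives (1) as before. For $z\in\TT$ the map $\Phi_z(w)=zh_\nu(zh_\mu(w))$ is an automorphism of $\DD$. Unless it is the identity, its two fixed points lie on $\TT$ or are symmetric about it. Hence $\iu(2g-1)$ solves a quadratic equation whose coefficients are rational and real on $\TT$. Again $p^2=\max\{D,0\}$ with $D$ rational, and (2) follows.

Finally, the proof of Theorem \ref{thm:density}(3) uses only \eqref{eq:two}, the expansions of $h_\mu,h_\nu$ at atoms, the Schwarz--Pick lemma, the theorems of Heins and Lindel\"of, and the H\"older estimate for $\eta$. Each holds on $\DD$ with the same formulas, and this proves (3). \qed

\end{document}
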